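# Multicell Coordinated Beamforming with Rate Outage Constraint: Short Proofs of NP-Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers coordinated beamforming (CoBF) in a multiple-input single-output interference channel whose transmitters know only the channel statistics. Li, Chang and Chi proved that, under rate outage constraints, weighted sum rate maximization is NP-hard for any number of transmit antennas, and that max-min-fair rate maximization is NP-hard for two or more antennas. Both of their proofs use gadgets that force the continuous variables to take discrete values. We give short proofs that need no such step. For the sum rate, a user with an equally strong or stronger neighbor gets a negligible rate, and the remaining users form an independent set. For the max-min rate, each beamformer is rounded to its stronger antenna. The same arguments give strong NP-hardness with equal user weights, as well as hardness of approximation.

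## I. Introduction

In coordinated beamforming (CoBF), base stations that share a frequency band choose their beamformers jointly to limit mutual interference. The standard model is the multiple-input single-output (MISO) interference channel. Two common design goals are weighted sum rate maximization (SRM) and max-min fairness (MMF).

With perfect channel state information (CSI), the complexity of both designs is well understood. Luo and Zhang [1] proved SRM NP-hard by a reduction from maximum independent set, and Khan and Adve [2] extended that argument to percentile utilities. The MMF problem can be solved in polynomial time in the MISO channel [3], but it is NP-hard when all transmitters and receivers have at least two antennas [4].

When only the channel distribution is known, the rates must instead satisfy outage probability constraints [5], [6]. The complexity of this setting was settled by Li, Chang and Chi [7]. Their main theorem states that outage constrained SRM is NP-hard for every number of antennas. They considered the independent set approach inapplicable to the outage constraint and reduced from Max-Cut instead. Their proof expresses the rates through implicit functions, establishes coordinatewise quasiconvexity by a long derivative estimate, and excludes unwanted binary power patterns numerically. They also proved MMF NP-hard for at least two antennas, using five users per Boolean variable to force each beamformer onto one antenna. We know of no simpler earlier proof of either result.

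Our aim is to show that neither result requires any knowledge of the optimal beamformers. The outage constraint bounds a product of factors, each of which is at least one. Discarding all but a few factors gives bounds that hold at every feasible point, and these bounds already separate yes-instances from no-instances.

The encodings are borrowed. One user per vertex comes from [1], and the choice of an antenna as a truth value comes from [4], [7]. Our contribution is the analysis, which makes the gadgets and their supporting lemmas unnecessary. Polynomial-time solvability of single-antenna MMF [7, Theorem 2] already has a short proof and is not revisited.

**Synopsis:** Section II formulates the two problems. Sections III and IV contain the complete hardness proofs for SRM and MMF, and Section V concludes. The appendices prove two refinements that the main proofs do not use.

**Notation:** We write $\mathbf I$ for the identity matrix, $(\cdot)^H$ for the conjugate transpose and $\|\cdot\|$ for the Euclidean norm. The matrix $\mathbf E_j$ has a one in position $(j,j)$ and zeros elsewhere. The zero-mean circularly symmetric complex Gaussian distribution with covariance $\mathbf Q$ is $\mathcal{CN}(\mathbf 0,\mathbf Q)$.

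## II. System Model and Problem Statement

The model is that of [7]. There are $K$ users, each consisting of an $N_t$-antenna transmitter and a single-antenna receiver. The channels $\mathbf h_{ki}\sim\mathcal{CN}(\mathbf 0,\mathbf Q_{ki})$ from transmitter $k$ to receiver $i$ are independent. User $i$ has noise variance $\sigma_i^2>0$, power budget $P_i$, weight $\alpha_i>0$ and required success probability $\rho_i\in(0,1)$.

Beamformers $\mathbf w_i\in\mathbb C^{N_t}$ and rates $R_i\ge0$ are *feasible* if, for all $i$, we have $\|\mathbf w_i\|^2\le P_i$ and

$$
\Pr\left\{\log_2\left(1+\frac{|\mathbf h_{ii}^H\mathbf w_i|^2}{\sigma_i^2+\sum_{k\ne i}|\mathbf h_{ki}^H\mathbf w_k|^2}\right)\ge R_i\right\}\ge\rho_i. \tag{1}
$$

The **SRM problem** maximizes $\sum_i\alpha_iR_i$ over the feasible set, and the **MMF problem** maximizes $\min_iR_i/\alpha_i$. The decision versions ask whether some feasible point reaches a given rational objective value.

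Put $\gamma_i=2^{R_i}-1$ and $I_{ki}=\mathbf w_k^H\mathbf Q_{ki}\mathbf w_k$. Constraint (1) always holds for $R_i=0$. For $R_i>0$, it holds exactly when $I_{ii}>0$ and

$$
\exp\left(\frac{\gamma_i\sigma_i^2}{I_{ii}}\right)\prod_{k\ne i}\left(1+\frac{\gamma_iI_{ki}}{I_{ii}}\right)\le\frac1{\rho_i}. \tag{2}
$$

This is the standard closed form [5], [6], in which [7] states both problems. To verify it, note that the variables $X_k=|\mathbf h_{ki}^H\mathbf w_k|^2$ are independent exponentials with means $I_{ki}$. The probability in (1) is therefore $\mathbb E\exp(-\gamma_i(\sigma_i^2+\sum_{k\ne i}X_k)/I_{ii})$, which is the reciprocal of the left side of (2).

We use three immediate facts. Any factor on the left of (2) may be discarded, lowering a rate preserves feasibility, and $R_i=\log_2(1+\gamma_i)\le2\gamma_i$.

Table I compares the reductions. Here $(\mathcal V,\mathcal E)$ is the input graph, and $N$ and $M$ count variables and clauses.

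**Table I. Comparison of the reductions**

| Problem | Proof | Reduction from | Users | Key step |
|---|---|---|---|---|
| SRM | [7] | Max-Cut | $2\lvert\mathcal V\rvert+2\lvert\mathcal E\rvert$ | Optimal powers are binary, by quasiconvexity |
| SRM | Section III | Independent set | $\lvert\mathcal V\rvert$ | Compare the powers of neighbors |
| MMF | [7] | 3-SAT | $5N+M$ | A gadget forces antenna selection |
| MMF | Section IV | 3-SAT | $N+M$ | Compare the powers of two antennas |

## III. Complexity Analysis for the Outage Constrained SRM Problem

The first sentence of the following theorem is [7, Theorem 1].

**Theorem 1.** *For every $N_t\ge1$, outage constrained SRM is NP-hard in the number of users. It is strongly NP-hard even if all users have the same weight, power budget, noise variance and success probability.*

The idea is that the interference factors in (2) depend on the powers only through their ratios. Of two strongly coupled users, the one with less power therefore gets almost no rate, whatever the actual power levels are.

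### A. Proof of Theorem 1

We reduce from the following NP-complete problem [8].

**Definition 1.** A set of vertices in a graph is *independent* if no two of them are adjacent. Given a graph and an integer $m$, the independent set problem asks whether the largest size $\mu$ of an independent set is at least $m$.

Let the graph have vertices $1,\dots,K$, and let $\mathcal N_i$ be the set of neighbors of $i$. Create one user per vertex, with

$$
\alpha_i=P_i=1,\quad \sigma_i^2=0.1,\quad \rho_i=0.95,\quad
\mathbf Q_{ki}=\begin{cases}\mathbf I,&k=i,\\ K\mathbf I,&k\in\mathcal N_i,\\ \mathbf 0,&\text{otherwise.}\end{cases} \tag{3}
$$

Write $p_i=\|\mathbf w_i\|^2\in[0,1]$. For a user with $R_i>0$, constraint (2) requires $p_i>0$ and

$$
\exp\left(\frac{\gamma_i}{10p_i}\right)\prod_{k\in\mathcal N_i}\left(1+K\gamma_i\frac{p_k}{p_i}\right)\le\frac{20}{19}. \tag{4}
$$

Let $\bar\gamma=10\ln(20/19)>1/2$ and $\bar R=\log_2(1+\bar\gamma)>1/2$. We claim that the optimal sum rate $R^\star$ satisfies

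$$
\mu\bar R\le R^\star\le\mu\bar R+\frac2{19}. \tag{5}
$$

*Lower bound.* Give power $1$ and rate $\bar R$ to the users in a largest independent set, and power and rate $0$ to all others. Each active user satisfies (4) with equality.

*Upper bound.* Take any feasible point, and let

$$
\mathcal S=\{i:\ p_i>p_k\ \text{ for all }k\in\mathcal N_i\}.
$$

Two neighbors cannot each have more power than the other, so $\mathcal S$ is independent. The exponential factor in (4), together with $p_i\le1$, gives $R_i\le\bar R$ for every user. Hence the users in $\mathcal S$ contribute at most $\mu\bar R$.

A user $i\notin\mathcal S$ has a neighbor $k$ with $p_k\ge p_i$. If $R_i>0$, that neighbor's factor in (4) gives $1+K\gamma_i\le20/19$, so $R_i\le2\gamma_i\le2/(19K)$. Hence the users outside $\mathcal S$ contribute at most $2/19$ in total. This proves (5).

Since $2/19<\bar R/4$, the optimal sum rate determines $\mu=\lfloor R^\star/\bar R\rfloor$. For the decision version, with $1\le m\le K$, take as threshold a multiple of $1/8$ in the interval $((m-\tfrac34)\bar R,\ m\bar R]$. This interval is longer than $3/8$, so $O(\log K)$ digits of the constant $\bar R$ suffice to find one. By (5), the threshold can be reached if and only if $\mu\ge m$. All numerators and denominators in the instance are $O(K)$, so the NP-hardness is strong. ∎

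### B. Further Consequences

**Remark 1.** For every $\eta>0$, it is NP-hard to approximate the clique number of a $K$-vertex graph within a factor $K^{1-\eta}$ [9]. By complementation, the same holds for $\mu$. Since (5) gives $\mu\le R^\star/\bar R\le\frac54\mu$, and a constant factor can be absorbed into $\eta$, it also holds for the optimal sum rate. The exponent cannot be improved, because serving the best single user alone achieves a fraction $1/K$ of the optimum.

The cross gain $K$ in (3) only serves to shorten the proof. The instances of [7] have gains in $\{0,1\}$, and a slightly finer estimate covers that case too.

**Proposition 1.** *If $K\mathbf I$ is replaced by $\mathbf I$ in (3), then $R^\star=\mu\bar R$.*

*Proof:* The argument is given in Appendix A. ∎

## IV. Complexity Analysis for the Outage Constrained MMF Problem

We next prove [7, Theorem 3], again with strong NP-hardness.

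**Theorem 2.** *For every $N_t\ge2$, outage constrained MMF is strongly NP-hard in the number of users, even with equal weights.*

Here the idea is that each strong interferer contributes its own large factor to (2). A receiver can therefore tolerate two interferers at full power and still be unable to tolerate three at a fraction of that power.

*Proof:* We reduce from the following NP-complete problem [8].

**Definition 2.** An instance of 3-SAT consists of Boolean variables $x_1,\dots,x_N$ and $M$ clauses, each a disjunction of three literals on distinct variables. The question is whether some assignment satisfies every clause.

Let $\beta\ge2$ be an integer and put $L=(8\beta)^6$. Create a user $v_n$ for each variable and a user $c_m$ for each clause. Every user $u$ has $\alpha_u=P_u=\sigma_u^2=1$ and $\mathbf Q_{uu}=\mathbf E_1+\mathbf E_2$. Set

$$
\rho_{v_n}=\frac13,\quad \rho_{c_m}=\frac1{3(1+L)^2},\quad
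\mathbf Q_{v_nc_m}=\begin{cases}L\mathbf E_2,&\text{if clause $m$ contains }x_n,\\ L\mathbf E_1,&\text{if clause $m$ contains }\neg x_n.\end{cases} \tag{6}
$$

All other covariance matrices are zero. Antenna 1 stands for "true" and antenna 2 for "false". Thus $c_m$ hears $v_n$ only through the antenna that falsifies the corresponding literal.

*If the formula is satisfiable, all users can have rate 1.* Let each $v_n$ put unit power on the antenna selected by a satisfying assignment, and let each $c_m$ put unit power on antenna 1. At rate 1, the left side of (2) equals $e<3$ for $v_n$. For $c_m$ it is at most $e(1+L)^2<3(1+L)^2$, because the clause has at most two false literals.

*If the formula is unsatisfiable, the minimum rate is always below $1/\beta$.* Take a feasible point with minimum rate $R>0$. Lower all rates to $R$ and put $\gamma=2^R-1$.

Constraint (2) for $v_n$ gives $I_{v_nv_n}\ge\gamma/\ln3>\gamma/2$. Hence the stronger of its antennas 1 and 2 carries power at least $\gamma/4$. Assign $x_n$ according to that antenna, breaking ties arbitrarily.

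Some clause $m$ is false under this assignment, so all three of its variables have $I_{v_nc_m}\ge L\gamma/4$. Since $I_{c_mc_m}\le1$, constraint (2) for $c_m$ gives

$$
\left(\frac{L\gamma^2}4\right)^3\le3(1+L)^2\le12L^2.
$$

Therefore $\gamma^6\le768/L<4^6/L=(2\beta)^{-6}$, and $R\le2\gamma<1/\beta$.

Taking $\beta=2$ makes every parameter a fixed rational number, which proves the theorem. ∎

**Remark 2.** With $\beta=2^{K+1}$, the parameters still have only $O(K)$ bits. The MMF problem is therefore NP-hard to approximate even within a factor $2^K$.

The clause users in (6) have a small success probability, whereas [7] uses $0.9$ for all users. Hardness in fact holds for every common success probability.

**Proposition 2.** *Fix $N_t\ge2$ and a rational $\rho\in(0,1)$. Deciding whether all users can have rate 1 is NP-hard even if $\rho_i=\rho$ for all $i$.*

*Proof:* The argument is given in Appendix B. ∎

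Proposition 2 also recovers [7, Remark 1], the NP-hardness of outage balancing, in which $\min_i\rho_i$ is maximized at prescribed rates.

## V. Conclusions

Both hardness theorems of Li, Chang and Chi follow from comparing powers at an arbitrary feasible point. Comparing neighboring users produces an independent set, and comparing two antennas produces a truth assignment. No implicit functions, derivative estimates or forcing gadgets are needed. The reductions use rational data and leave a gap between yes-instances and no-instances, so they also give hardness of approximation.

## Appendix A. Proof of Proposition 1

The bound $R^\star\ge\mu\bar R$ holds as before. For the converse, take a feasible point. For each user with $p_i>0$, put $t_i=\sum_{k\in\mathcal N_i}p_k/p_i$. We first show that

$$
R_i\le\frac{\bar R}{1+t_i}. \tag{A.1}
$$

We may assume $R_i>0$. Expanding the product in (2) and using $p_i\le1$ gives $e^{\gamma_i/10}(1+\gamma_it_i)\le e^{\bar\gamma/10}$. Thus $y=(\bar\gamma-\gamma_i)/10$ is nonnegative, and $e^y\le20/19$. Since $\bar\gamma<1$,

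$$
t_i\ln(1+\gamma_i)\le\gamma_it_i\le e^y-1\le ye^y\le\frac{2}{19}(\bar\gamma-\gamma_i)\le\frac{\bar\gamma-\gamma_i}{1+\bar\gamma}\le\ln\frac{1+\bar\gamma}{1+\gamma_i}.
$$

The last step uses $\ln z\ge1-1/z$. Rearranging gives (A.1).

Users with $p_i=0$ have rate zero, so it remains to show that $\sum_{i:\,p_i>0}1/(1+t_i)\le\mu$. This is a weighted Caro–Wei inequality, which appears in [10, Lemma 3]. We include a proof by the usual random-ordering argument [11].

Give each vertex with $p_i>0$ an independent exponential clock of rate $p_i$. The vertices whose clocks ring before those of all their neighbors form an independent set. Vertex $i$ belongs to this set with probability $p_i/(p_i+\sum_{k\in\mathcal N_i}p_k)=1/(1+t_i)$. The sum in question is therefore the expected size of an independent set, which is at most $\mu$. ∎

## Appendix B. Proof of Proposition 2

We reduce from positive one-in-three SAT, which is NP-complete [8, Problem LO4]. Given a family of three-element subsets $T\subseteq\{1,\dots,N\}$, it asks for $x\in\{0,1\}^N$ with $\sum_{n\in T}x_n=1$ for every $T$.

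Put $\lambda=\ln(1/\rho)$, and fix a rational $g>0$ with $\kappa=\ln(1+g)\le\lambda/3$. The function $\phi(t)=\ln(1+gt)/\kappa$ is strictly concave with $\phi(0)=0$ and $\phi(1)=1$, so $\phi(t)>t$ on $(0,1)$. Fix $\delta\in(0,1/16]$ with

$$
5\delta<\min_{1/4\le t\le3/4}\big(\phi(t)-t\big). \tag{B.1}
$$

Choose rationals $\nu_0\in[(1-\delta)\lambda,\lambda]$ and $\nu_j\in[\lambda-(j+\delta)\kappa,\ \lambda-j\kappa]$ for $j=1,2$. These constants are positive and depend only on $\rho$.

For each variable, create a user $v_n$ with noise variance $\nu_0$. For each $T$ and $j=1,2$, create a user $c_{Tj}$ with noise variance $\nu_j$. Every user $u$ has $P_u=1$, $\rho_u=\rho$ and $\mathbf Q_{uu}=\mathbf E_1+\mathbf E_2$. The only nonzero cross covariances are $\mathbf Q_{v_nc_{Tj}}=g\mathbf E_j$ for $n\in T$.

The users $c_{Tj}$ interfere with nobody, so we may assume that their mean signal power takes its largest value, 1. Let $z_{nj}$ be the power of $v_n$ on antenna $j$. At rate 1, the power constraints and (2) become

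$$
\frac{\nu_0}{\lambda}\le z_{n1}+z_{n2}\le1,\qquad \sum_{n\in T}\phi(z_{nj})\le\frac{\lambda-\nu_j}{\kappa}. \tag{B.2}
$$

If $x$ solves the instance, then $(z_{n1},z_{n2})=(x_n,1-x_n)$ satisfies (B.2), because the sum equals $j$.

Conversely, suppose that (B.2) holds. Then

$$
z_{n1}+z_{n2}\ge1-\delta,\qquad \sum_{n\in T}z_{nj}\le\sum_{n\in T}\phi(z_{nj})\le j+\delta. \tag{B.3}
$$

Let $x_n\in\{0,1\}$ be an integer nearest to $z_{n1}$, and fix $T$. By (B.3), the six nonnegative numbers $\phi(z_{nj})-z_{nj}$, for $n\in T$ and $j=1,2$, sum to at most $(3+2\delta)-3(1-\delta)=5\delta$. Hence (B.1) gives $|x_n-z_{n1}|<1/4$ for each $n\in T$. Also by (B.3),

$$
1-4\delta=3(1-\delta)-(2+\delta)\le\sum_{n\in T}z_{n1}\le1+\delta.
$$

The integer $\sum_{n\in T}x_n$ thus differs from 1 by less than $3/4+4\delta\le1$, so it equals 1. ∎
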